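# A complete criterion for $\mathcal M,\mathcal N$-adhesivity, and why it needs pullbacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castelnovo, Gadducci and Miculan gave a sufficient condition for $\mathcal M,\mathcal N$-adhesivity in terms of a family of functors into categories already known to be adhesive. We prove that, when pullbacks along $\mathcal N$ exist, a single functor into $\mathbf{Set}$ gives a necessary and sufficient condition. We also obtain an embedding into a Grothendieck topos with no further hypothesis on $\mathcal M$ and $\mathcal N$. Without pullbacks along $\mathcal N$ both results fail, and no finite list of first-order axioms characterises the cases in which they hold: their conclusions are undecidable for finite $\mathcal M,\mathcal N$-adhesive categories.

## 1. Introduction

Adhesive categories [LS05] and their generalisation, $\mathcal M,\mathcal N$-adhesive categories [HP12], isolate the properties of pushouts on which algebraic graph rewriting relies. Their central axiom, the Van Kampen condition, is laborious to check directly. Castelnovo, Gadducci and Miculan [CGM22, CGM24] showed that it can be imported along a family of functors which jointly create the relevant pullbacks and pushouts. Their criterion is a sufficient one. It leaves open whether a fixed stock of target categories, such as toposes, accounts for every example.

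Embedding theorems give partial answers. Lack [Lac11] embedded every small adhesive category with pullbacks in a topos. Garner and Lack [GL12] did so for categories with pullbacks in which split monomorphisms are adhesive and adhesive subobjects are closed under binary unions, which covers the quasiadhesive case. Castelnovo and Miculan [CM25] extended that approach to $\mathcal M,\mathcal N$-adhesive categories, under additional hypotheses on the two classes.

We assume only that pullbacks along $\mathcal N$ exist, which the criterion of [CGM22] also requires. We show that $\mathcal M,\mathcal N$-adhesivity is then equivalent to the existence of a topos embedding, and also to the existence of one conservative functor into $\mathbf{Set}$ preserving the relevant squares. The sheaf construction is that of Lack and of Voevodsky [Voe10], and the passage to $\mathbf{Set}$ is Deligne's theorem. The new step is Lemma 2.7. It derives directly from the Van Kampen condition a fact that [Lac11, GL12] obtain from unions of subobjects.

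The definition of $\mathcal M,\mathcal N$-adhesivity asks only for pullbacks along $\mathcal M$, so one would like to remove the remaining assumption too. We prove that this is impossible. The obstruction is a monodromy around loops in the category, and it is rich enough to encode the word problem for groups.

Our contributions are therefore:

- (a) a necessary and sufficient criterion with the single target $\mathbf{Set}$, and an embedding theorem for arbitrary $\mathcal M$ and $\mathcal N$ (Theorem 2.9);
- (b) counterexamples to both in the absence of pullbacks along $\mathcal N$ (Corollary 4.6 and Proposition 4.9);
- (c) the undecidability of both conclusions in that generality (Theorem 4.8).

*Synopsis.* Section 2 fixes the definitions and proves the criterion. Section 3 draws some consequences. Section 4 treats categories with few pullbacks, and Section 5 concludes.

## 2. $\mathcal M,\mathcal N$-adhesivity via underlying sets

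In this section we recall the basic notions and prove the main theorem. Smallness is relative to a Grothendieck universe, so a large category can be handled by passing to a larger universe.

### 2.1. $\mathcal M,\mathcal N$-adhesive categories

Throughout, commutative squares are lettered as follows.

$$
\begin{array}{ccc}
A&\xrightarrow{\ n\ }&B\\
{\scriptstyle m}\downarrow&&\downarrow{\scriptstyle f}\\
C&\xrightarrow{\ g\ }&D
\end{array}\tag{Q}
$$

A *cube over* (Q) consists of a second commutative square, the *top face*, with primed letters, and arrows $a:A'\to A$, $b:B'\to B$, $c:C'\to C$, $d:D'\to D$ making the four vertical faces commute. The vertical face containing $m'$ and $m$ is the *$m$-face*, and similarly for the others. The $m$- and $n$-faces are the *back* faces. The $f$- and $g$-faces are the *front* faces.

**Definition 2.1.** A pushout (Q) is *Van Kampen* if, in every cube over it whose back faces are pullbacks, the top face is a pushout if and only if the front faces are pullbacks. It is *stable* if the "if" direction holds.

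**Definition 2.2** ([CGM22, CM25]). A *preadhesive structure* on a category $\mathbf A$ is a class $\mathcal M$ of monomorphisms and a class $\mathcal N$ of arrows such that:

- (i) both contain the isomorphisms and are closed under composition and decomposition (if $vu$ and $v$ belong to the class, so does $u$);
- (ii) $vu\in\mathcal N$ and $v\in\mathcal M$ imply $u\in\mathcal N$;
- (iii) both are stable under all pullbacks and pushouts that exist.

The category is *$\mathcal M,\mathcal N$-adhesive* if, moreover:

- (a) pullbacks of cospans with a leg in $\mathcal M$, called *$\mathcal M$-pullbacks*, exist;
- (b) pushouts (Q) with $m\in\mathcal M$ and $n\in\mathcal N$, called *$\mathcal M,\mathcal N$-pushouts*, exist;
- (c) $\mathcal M,\mathcal N$-pushouts are Van Kampen.

We define $\mathcal N$-pullbacks as in (a). A functor out of $\mathbf A$ is *admissible* if it preserves the $\mathcal M$-pullbacks, $\mathcal N$-pullbacks and $\mathcal M,\mathcal N$-pushouts that exist. Such a functor preserves the monomorphisms lying in $\mathcal M\cup\mathcal N$.

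We write $\mathsf{Mor}$, $\mathsf{Mono}$ and $\mathsf{Reg}$ for the classes of all arrows, monomorphisms and regular monomorphisms. Every topos is $\mathsf{Mono},\mathsf{Mor}$-adhesive [LS06].

**Remark 2.3.** A square (Q) of sets with $m$ injective is a pushout exactly when $f$ is injective and $g$ restricts to a bijection $C\smallsetminus m(A)\to D\smallsetminus f(B)$.

**Lemma 2.4** ([LS05]). *In an $\mathcal M,\mathcal N$-adhesive category, $\mathcal M,\mathcal N$-pushouts are pullbacks.*

*Proof.* Take the cube in which $m',f',a,b$ are identities, $n'=g'=n$, $c=m$ and $d=f$. Its top face is a pushout and its back faces are pullbacks. Its $g$-face is (Q). ∎

The next lemma is the argument of [CGM22], in the form we need. A family of functors is *jointly conservative* if every arrow inverted by all of them is invertible.

**Lemma 2.5.** *Let $(\mathcal M,\mathcal N)$ be a preadhesive structure on $\mathbf A$ satisfying (a) and (b). Suppose that a family of admissible functors sends $\mathcal M,\mathcal N$-pushouts to Van Kampen squares and jointly reflects $\mathcal M$- and $\mathcal N$-pullbacks. Then the family is jointly conservative and $\mathbf A$ is $\mathcal M,\mathcal N$-adhesive. If $\mathcal N$-pullbacks exist, joint conservativity can replace the reflection hypothesis.*

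*Proof.* An arrow $h$ is invertible exactly when $(h,h)$ is a pullback of a cospan of identities. This gives joint conservativity. Conversely, by considering comparison arrows, a jointly conservative family reflects every limit or colimit that exists and is preserved. This proves the last assertion, and shows that $\mathcal M,\mathcal N$-pushouts are reflected.

Take a cube over an $\mathcal M,\mathcal N$-pushout whose back faces are pullbacks. By (iii), $m',f\in\mathcal M$ and $n',g\in\mathcal N$. So the top face is a pushout if and only if all its images are, and the front faces are pullbacks if and only if all their images are. In each image cube these two conditions are equivalent. ∎

### 2.2. A complete criterion

Let (Q) be an $\mathcal M,\mathcal N$-pushout, and suppose that $\mathcal N$-pullbacks exist. Let $n_1,n_2:A_2\to A$ and $g_1,g_2:C_2\to C$ be the kernel pairs of $n$ and $g$, with diagonals $\delta_A$ and $\delta_C$. Define $m_2:A_2\to C_2$ by $g_km_2=mn_k$ for $k=1,2$.

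**Definition 2.6.** The *diagonal square* of (Q), called its derived square in [Voe10], is

$$
\begin{array}{ccc}
A&\xrightarrow{\ \delta_A\ }&A_2\\
{\scriptstyle m}\downarrow&&\downarrow{\scriptstyle m_2}\\
C&\xrightarrow{\ \delta_C\ }&C_2 .
\end{array}
$$

Since $n_1\in\mathcal N$ and $n_1\delta_A=\mathrm{id}$, decomposition gives $\delta_A\in\mathcal N$. So if the diagonal square is a pushout, it is again an $\mathcal M,\mathcal N$-pushout.

**Lemma 2.7.** *In an $\mathcal M,\mathcal N$-adhesive category with $\mathcal N$-pullbacks, the diagonal square of every $\mathcal M,\mathcal N$-pushout is a pushout.*

*Proof.* Form the pushout $R$ of $m$ and $\delta_A$, with coprojections $i:C\to R$ and $j:A_2\to R$. For $k=1,2$, define $h_k:R\to C$ by $h_ki=\mathrm{id}$ and $h_kj=mn_k$. In the diagram

$$
\begin{array}{ccccc}
A&\xrightarrow{\ \delta_A\ }&A_2&\xrightarrow{\ n_k\ }&A\\
{\scriptstyle m}\downarrow&&\downarrow{\scriptstyle j}&&\downarrow{\scriptstyle m}\\
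C&\xrightarrow{\ i\ }&R&\xrightarrow{\ h_k\ }&C
\end{array}
$$

the left square and the rectangle are pushouts, hence so is the right square. As $j\in\mathcal M$ and $n_k\in\mathcal N$, the right square is also a pullback by Lemma 2.4. Precomposing with $i$ and $j$ shows that $gh_1=gh_2$.

Consider the cube over (Q) whose top face is the right square for $k=1$, with

$$A'=A_2,\quad B'=A,\quad C'=R,\quad D'=C,\qquad a=n_2,\quad b=n,\quad c=h_2,\quad d=g.$$

Its $m$-face is the right square for $k=2$, and its $n$-face is the kernel pair of $n$. Both are pullbacks, so the Van Kampen condition makes the $g$-face a pullback. Thus $(h_1,h_2)$ is a kernel pair of $g$. The resulting isomorphism $R\cong C_2$ carries $i$ to $\delta_C$ and $j$ to $m_2$. ∎

We use Deligne's theorem in the following form.

**Theorem 2.8** (Deligne; see [MM92, IX.11]). *Let $\mathbf C$ be a small category with finite limits and a subcanonical pretopology whose covering families are finite. There is a jointly conservative set of functors $\mathbf C\to\mathbf{Set}$ which preserve finite limits and send covering families to jointly surjective families.*

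We can now prove the main result.

**Theorem 2.9.** *Let $(\mathcal M,\mathcal N)$ be a preadhesive structure on a small category $\mathbf A$ with $\mathcal M$-pullbacks, $\mathcal N$-pullbacks and $\mathcal M,\mathcal N$-pushouts. The following are equivalent.*

1. *$\mathbf A$ is $\mathcal M,\mathcal N$-adhesive.*
2. *Every $\mathcal M,\mathcal N$-pushout is stable, is a pullback, and has a pushout as its diagonal square.*
3. *There is a full and faithful functor from $\mathbf A$ into a Grothendieck topos which preserves pullbacks and $\mathcal M,\mathcal N$-pushouts.*
4. *There is a conservative admissible functor $U:\mathbf A\to\mathbf{Set}$.*

*When these hold, the functor in (3) can be chosen to preserve all existing limits, and $U$ can be chosen to be faithful and to preserve and reflect all pullbacks.*

*Proof.* Lemmas 2.4 and 2.7 give (1)⇒(2). Since toposes are adhesive, Lemma 2.5 gives (3)⇒(1) and (4)⇒(1).

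(2)⇒(3). Declare $\{g,f\}$ to be a cover of $D$ whenever (Q) is an $\mathcal M,\mathcal N$-pushout. Given $d:D'\to D$, pull back $f$ and $g$ along $d$, and then $m$ along $c$. This gives a cube whose $n$-face is also a pullback, by pasting. By stability its top face is an $\mathcal M,\mathcal N$-pushout. The covers therefore form a coverage, and its sheaves form a Grothendieck topos $\mathbf E$ [Joh02, C2.1].

Since (Q) is a pullback and $f$ is mono, a compatible family for $\{g,f\}$ in a presheaf $F$ is a pair $y\in F(C)$, $z\in F(B)$ satisfying

$$F(m)y=F(n)z,\qquad F(g_1)y=F(g_2)y .$$

So a presheaf sending $\mathcal M,\mathcal N$-pushouts to pullbacks is a sheaf. In particular, representables are sheaves.

Conversely, let $F$ be a sheaf and assume only the first equation. The elements

$$F(\delta_C)F(g_k)y=y,\qquad F(m_2)F(g_k)y=F(n_k)F(m)y=F(nn_k)z$$

do not depend on $k$. By (2), $\{\delta_C,m_2\}$ is a cover, so the second equation follows. Hence every sheaf sends $\mathcal M,\mathcal N$-pushouts to pullbacks.

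The Yoneda embedding thus gives a full and faithful functor $Y:\mathbf A\to\mathbf E$ preserving all existing limits. It preserves $\mathcal M,\mathcal N$-pushouts because $\mathbf E(YX,F)\cong F(X)$.

(2)⇒(4). Let $\mathbf C$ be a small full subcategory of $\mathbf E$ containing the image of $Y$ and closed under finite limits. Take as covers the finite families that are jointly epic in $\mathbf E$. Epimorphic families in a topos are stable and effective, so this is a subcanonical pretopology.

Theorem 2.8 provides functors $P_j:\mathbf C\to\mathbf{Set}$. As $\mathbf C$ has equalizers and pullbacks, they are jointly faithful and jointly reflect pullbacks. The same then holds for the functors $F_j=P_jY$, which also preserve pullbacks.

Let (Q) be an $\mathcal M,\mathcal N$-pushout. Its image under $F_j$ is a pullback in which $F_j(m)$ and $F_j(f)$ are injective. So $F_j(g)$ restricts to a function

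$$F_j(C)\smallsetminus F_j(A)\longrightarrow F_j(D)\smallsetminus F_j(B).$$

Both $\{g,f\}$ and $\{\delta_C,m_2\}$ become jointly epic under $Y$, hence jointly surjective under $F_j$. The first fact makes the displayed function surjective. The second says that two distinct elements identified by $F_j(g)$ both lie in $F_j(A)$, so the function is injective. By Remark 2.3, $F_j$ preserves the pushout.

Finally, put $U=\coprod_jF_j$. A coproduct of squares of sets is a pullback, or a pushout, exactly when every summand is. So $U$ has all the stated properties. ∎

## 3. Application to rewriting categories

In this section we specialise Theorem 2.9, and show that the topos in it cannot in general be a presheaf topos. The first corollary covers all adhesive HLR categories with pullbacks, whatever their class $\mathcal M$.

**Corollary 3.1.** *Conditions (3) and (4) hold for every small $\mathcal M,\mathsf{Mor}$-adhesive category with pullbacks, and for every small $\mathcal M,\mathcal N$-adhesive category with $\mathcal N\subseteq\mathcal M$.*

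The functor $U$ allows diagram lemmas to be proved by chasing elements.

**Corollary 3.2.** *Consider a commutative diagram in an $\mathcal M,\mathcal N$-adhesive category with $\mathcal N$-pullbacks, in which certain arrows are mono, certain squares are pullbacks, and certain squares are $\mathcal M,\mathcal N$-pushouts. Suppose that in $\mathbf{Set}$, with the structure $(\mathsf{Mono},\mathsf{Mor})$, these hypotheses force one of the following:*

- *two given arrows are equal;*
- *a given arrow is mono, or invertible;*
- *a given square is a pullback;*
- *a given square (Q) is a pushout, where $m\in\mathcal M$ and $n\in\mathcal N$ in the original diagram.*

*Then the same conclusion holds in the original diagram.*

*Proof.* The functor $U$ preserves each hypothesis and reflects each conclusion. ∎

**Corollary 3.3.** *Under the hypotheses of Theorem 2.9, suppose that $\mathcal N\subseteq\mathsf{Mono}$. Then $\mathbf A$ is $\mathcal M,\mathcal N$-adhesive if and only if its $\mathcal M,\mathcal N$-pushouts are stable and are pullbacks.*

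*Proof.* Both $\delta_A$ and $\delta_C$ are invertible, so every diagonal square is a pushout. ∎

**Example 3.4.** Directed simple graphs form a quasitopos, so their pushouts along regular monos are stable and are pullbacks [GL12]. Corollary 3.3 recovers their $\mathsf{Reg},\mathsf{Mono}$-adhesivity [CGM22].

Condition (2) also locates the failure of quasiadhesivity found in [JLS07]. Let $C$ be the graph $a_1\to b\leftarrow a_2$, let $A$ consist of the nodes $a_1,a_2$, and let $n$ identify them. The edge $(a_1,a_2)\to(b,b)$ of $C_2$ lies in the image of neither $\delta_C$ nor $m_2$.

The obstruction in the next result is the familiar one for Boolean algebras and pretoposes; compare [Bar86].

**Proposition 3.5.** *There is a countable $\mathsf{Mono},\mathsf{Mor}$-adhesive category with pullbacks which has no full and faithful admissible functor into a presheaf topos.*

*Proof.* Take the eventually constant sequences of finite ordinals, with eventually constant sequences of functions as arrows. Finite limits and colimits are computed termwise, so Lemma 2.5 applies to the evaluation functors. Let $e_k$ be the subobject of $1$ supported at $k$, and let $e_k'$ be its complement.

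Suppose that $F$ is a functor as in the statement. Then $F1=Fe_k\cup Fe'_k$ and $Fe_k\cap Fe_k'=F0\neq Fe_k$. For every $S\subseteq\mathbb N$, the subpresheaves $\bigcup_{k\in S}Fe_k$ and $\bigcap_{k\in S}Fe_k'$ cover $F1$ and meet inside $F0$. Using the first coprojection on the former and the second on the latter defines an arrow

$$F1\longrightarrow F1\sqcup_{F0}F1=F(1+1).$$

Different sets $S$ give different arrows. There are only countably many arrows $1\to1+1$, so $F$ is not full. ∎

## 4. Categories without $\mathcal N$-pullbacks

In this section we show that (1) implies neither (3) nor (4) once $\mathcal N$-pullbacks are no longer assumed. These numbers always refer to Theorem 2.9.

### 4.1. Labelled sets over a simplicial complex

Let $L$ be the seven-element lattice formed by two stacked diamonds,

$$\bot<p_1,p_2<q<r_1,r_2<\top .$$

Let $L_0=\{\bot,p_1,p_2,\top\}$, and let $\tau$ be the automorphism of $L$ that exchanges $r_1$ and $r_2$ and fixes the rest.

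Let $K$ be a finite connected simplicial complex and $Z$ a subcomplex which is a circle. Fix a vertex $z_0$ of $Z$ and an edge $e_0$ of $Z$ containing it. Let $P$ be the poset of simplices of $K$, where $\sigma\le\sigma'$ means that $\sigma'$ is a face of $\sigma$.

Put $L_\sigma=L$ if $\sigma\in Z$, and $L_\sigma=L_0$ otherwise. For $\sigma\le\sigma'$, define the *transport* $\lambda:L_\sigma\to L_{\sigma'}$ to be $\tau$ if $(\sigma,\sigma')=(e_0,z_0)$, and the inclusion otherwise. Transports compose, because a chain $\sigma<\sigma'<\sigma''$ starts outside $Z$ and $\tau$ fixes $L_0$. They are order embeddings preserving meets, $\bot$ and $\top$. They also satisfy:

> $(*)$ If $z\in L_{\sigma'}$ and $\{t\in L_\sigma\mid\lambda t\le z\}$ has a greatest element $t_0$, then $\lambda t_0=z$.

Indeed, when $z$ is not in the image of $\lambda$, this set is $\{\bot,p_1,p_2\}$.

Let $G=\mathbb Z/2$. We use one finite free $G$-set from each isomorphism class.

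**Definition 4.1.** An object $X$ of $\mathbf{Lab}=\mathbf{Lab}(K,Z)$ consists of a simplex $\sigma_X$, a finite free $G$-set $I_X$ and a $G$-invariant labelling $x_X:I_X\to L_{\sigma_X}$. Arrows $X\to X'$ exist only when $\sigma_X\le\sigma_{X'}$. They are then the equivariant functions $\varphi:I_X\to I_{X'}$ such that

$$\lambda x_X(i)\le x_{X'}(\varphi i)\qquad\text{for all }i\in I_X .$$

The arrow is *tight at $i$* if equality holds at $i$. The class $\mathcal M$ consists of the injective arrows that are tight everywhere and have $\sigma_X=\sigma_{X'}$.

Write $[\sigma]$ for the empty object over $\sigma$, and $[\sigma,t]$ for the object over $\sigma$ with underlying set $G$ and label $t$. These objects span a finite full subcategory $\mathbf{Lab}_1$. Let $\mathcal M_1$ be the restriction of $\mathcal M$ to it, and let $\mathcal N_1$ consist of its arrows with bijective underlying function.

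In a commutative diagram whose objects all map to $D$, we write $\ell(i)\in L_{\sigma_D}$ for the transported label of an element $i$. Arrows can only increase $\ell$, and an arrow is tight at $i$ exactly when it leaves $\ell(i)$ unchanged.

**Lemma 4.2.** *A commutative square (Q) in $\mathbf{Lab}$, or in $\mathbf{Lab}_1$, is a pullback if and only if:*

- *(P1) $\sigma_A$ is the meet of $\sigma_B$ and $\sigma_C$;*
- *(P2) the underlying sets form a pullback;*
- *(P3) $\ell(i)=\ell(ni)\wedge\ell(mi)$ for every $i\in I_A$.*

*Proof.* Suppose these conditions hold. The vertex of any cone has its simplex below $\sigma_A$ by (P1). There is a unique mediating equivariant function by (P2), and it respects labels by (P3).

Conversely, let (Q) be a pullback. Cones from the objects $[\sigma]$ give (P1), and cones from $[\sigma_A,\bot]$ give (P2). Cones from the objects $[\sigma_A,t]$ then show that $x_A(i)$ is the greatest $t$ with $\lambda t\le\ell(ni)\wedge\ell(mi)$. Now $(*)$ gives (P3). ∎

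**Proposition 4.3.** *$\mathbf{Lab}$ is $\mathcal M,\mathsf{Mor}$-adhesive, and $\mathcal M=\mathsf{Reg}$.*

*Proof.* Conditions (i) and (ii) are immediate. By Lemma 4.2, an arrow of $\mathcal M$ is pulled back by restricting to a preimage, and the result lies in $\mathcal M$.

Given $m\in\mathcal M$ and any $n$, their pushout lies over $\sigma_B$. Its underlying set is $I_B\sqcup(I_C\smallsetminus mI_A)$, with the labels of $B$ and the transported labels of $C$. Thus a square (Q) with $m\in\mathcal M$ is a pushout exactly when $f\in\mathcal M$, the underlying sets form a pushout, and $g$ is tight outside $mI_A$. This proves (iii), (a) and (b). Equalizers are restrictions to subsets, and each arrow of $\mathcal M$ is the equalizer of its cokernel pair, so $\mathcal M=\mathsf{Reg}$.

Take a cube over such a pushout whose back faces are pullbacks. Then $m'\in\mathcal M$.

Suppose the top face is a pushout. The $f$-face satisfies (P1) because $f,f'\in\mathcal M$, and the $g$-face does because it has the same simplices as the $n$-face. Both satisfy (P2) by adhesivity of $\mathbf{Set}$. Condition (P3) holds at any element where one of the two projections is tight. This covers the $f$-face, and the $g$-face outside $m'I_{A'}$. For $i=m'k$, tightness of $m,m',f'$ and (P3) for the $n$-face give

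$$\ell(i)=\ell(k)=\ell(n'k)\wedge\ell(ak)=\ell(g'i)\wedge\ell(ci).$$

Suppose instead that the front faces are pullbacks. Then $f'\in\mathcal M$, and the underlying top face is a pushout of sets. If $i\in I_{C'}\smallsetminus m'I_{A'}$, then $ci\notin mI_A$, so

$$\ell(g'i)\le\ell(dg'i)=\ell(gci)=\ell(ci).$$

By (P3), $\ell(i)=\ell(g'i)$. Hence $g'$ is tight at $i$, and the top face is a pushout. ∎

**Proposition 4.4.** *$\mathbf{Lab}_1$ is $\mathcal M_1,\mathcal N_1$-adhesive, and all its arrows are mono.*

*Proof.* All underlying functions in $\mathbf{Lab}_1$ are injective. This gives the last assertion, and (i) and (ii) follow at once. The subcategory is closed in $\mathbf{Lab}$ under $\mathcal M_1$-pullbacks and $\mathcal M_1,\mathcal N_1$-pushouts. By Lemma 4.2, its inclusion preserves and reflects pullbacks, and both classes are stable under pullbacks. By Lemma 2.5 it remains to check stability under an arbitrary pushout (Q) of $\mathbf{Lab}_1$.

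Let $n\in\mathcal N_1$. If $I_C\neq\emptyset$, then $g$ is bijective. Otherwise $A,B,C$ are all empty, so the cocone factors through $[\sigma_D]$. Then $D$ maps to $[\sigma_D]$ and is empty too. In both cases $g\in\mathcal N_1$.

Let $m\in\mathcal M_1$ be non-invertible, so that $I_A=\emptyset\neq I_C$. If $I_B=\emptyset$, then $n\in\mathcal N_1$ and $f\in\mathcal M_1$. The case $I_B\ne\emptyset$ cannot occur. Indeed, let $s$ be the non-trivial automorphism of $D$. The pair $(g,sf)$ would be a cocone, giving an arrow $u$ with $ug=g$ and $uf=sf$. As $g$ and $f$ would be bijective, we would get $\mathrm{id}=u=s$. ∎

### 4.2. Monodromy

Both categories are adhesive for every choice of $K$ and $Z$. Their functors into $\mathbf{Set}$, however, depend on the class of $Z$ in $\pi_1(K,z_0)$.

**Proposition 4.5.** *If $Z$ is null-homotopic in $K$, every admissible functor from $\mathbf{Lab}_1$ or $\mathbf{Lab}$ to $\mathbf{Set}$ inverts the non-invertible arrow $h:[z_0,q]\to[z_0,r_1]$ given by the identity of $G$.*

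*Proof.* By restriction it suffices to consider an admissible $U:\mathbf{Lab}_1\to\mathbf{Set}$. All arrows below have empty or identity underlying function. The arrows $[\sigma]\to[\sigma,t]\to[\sigma,\top]$ are monos in $\mathcal M_1\cup\mathcal N_1$, so we may regard their images as inclusions. Put

$$V(\sigma,t)=U[\sigma,t]\smallsetminus U[\sigma]\ \subseteq\ V(\sigma,\top).$$

For $\sigma\le\sigma'$, the object $[\sigma',\lambda t]$ is the $\mathcal M_1,\mathcal N_1$-pushout of $[\sigma,t]\leftarrow[\sigma]\to[\sigma']$. By Remark 2.3 we obtain a bijection $V(\sigma,\top)\to V(\sigma',\top)$ which maps each $V(\sigma,t)$ onto $V(\sigma',\lambda t)$.

The functor $V(-,\top):P\to\mathbf{Set}$ therefore inverts every arrow. It factors through the fundamental groupoid of the nerve of $P$, which is the barycentric subdivision of $K$. So the permutation of $V(z_0,\top)$ obtained by going once around $Z$ is the identity.

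This circuit crosses the incidence $(e_0,z_0)$ exactly once, so it maps $V(z_0,r_1)$ onto $V(z_0,r_2)$. Hence $U[z_0,r_1]=U[z_0,r_2]$.

Finally, $[z_0,q]$ is the $\mathcal N_1$-pullback of $[z_0,r_1]\to[z_0,\top]\leftarrow[z_0,r_2]$. Therefore

$$U[z_0,q]=U[z_0,r_1]\cap U[z_0,r_2]=U[z_0,r_1].\qquad∎$$

**Corollary 4.6.** *There are a countable $\mathsf{Reg},\mathsf{Mor}$-adhesive category and an $\mathcal M,\mathcal N$-adhesive category with 53 objects which satisfy neither (3) nor (4). Neither has a jointly conservative family of admissible functors into toposes.*

*Proof.* Let $K$ be a 2-simplex and $Z$ its boundary. Then $\mathbf{Lab}$ is countable, and $\mathbf{Lab}_1$ has $6\cdot8+5=53$ objects.

Let $F$ be an admissible functor from either category into a topos $\mathbf E$. Theorem 2.9 gives a conservative admissible $U:\mathbf E\to\mathbf{Set}$. By Proposition 4.5, $UF$ inverts $h$, and so does $F$. ∎

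The same argument applies whenever $Z$ is null-homotopic. It also applies to any $\mathcal M',\mathcal N'$-adhesive target with $\mathcal N'$-pullbacks, provided that $F$ carries the two classes into $\mathcal M'$ and $\mathcal N'$.

**Proposition 4.7.** *If the class of $Z$ has infinite order in $\pi_1(K,z_0)$, there is a full and faithful functor from $\mathbf{Lab}$ into a presheaf topos which preserves pullbacks and pushouts along $\mathcal M$. Consequently $\mathbf{Lab}$ and $\mathbf{Lab}_1$ satisfy (3) and (4).*

*Proof.* Let $T(\sigma)$ be the set of simplices lying over $\sigma$ in the universal cover of $K$. Taking faces gives compatible bijections $T(\sigma)\to T(\sigma')$ for $\sigma\le\sigma'$, which we also call transports.

The monodromy around $Z$ has only infinite orbits on $T(z_0)$. Choosing alternate elements in each orbit gives a subset $E(z_0)$ which the monodromy maps onto its complement. Transport this subset along $Z$, without crossing the incidence $(e_0,z_0)$, to define $E(\sigma)$ for every $\sigma\in Z$.

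Put $S(\sigma)=T(\sigma)\times\{1,2,3\}$. For $t\in L_\sigma$, define $s_\sigma(t)\subseteq S(\sigma)$ by

$$
\begin{gathered}
s_\sigma(\bot)=\emptyset,\qquad s_\sigma(p_k)=T(\sigma)\times\{k\},\qquad s_\sigma(q)=T(\sigma)\times\{1,2\},\qquad s_\sigma(\top)=S(\sigma),\\
s_\sigma(r_1)=s_\sigma(q)\cup\big(E(\sigma)\times\{3\}\big),\qquad
s_\sigma(r_2)=s_\sigma(q)\cup\big((T(\sigma)\smallsetminus E(\sigma))\times\{3\}\big).
\end{gathered}
$$

Each $s_\sigma$ is an order embedding preserving meets. By the choice of $E$, the transport $S(\sigma)\to S(\sigma')$ maps $s_\sigma(t)$ onto $s_{\sigma'}(\lambda t)$.

To an object $X$ over $\rho$, associate the diagram of sets $\Phi X$ consisting of:

- for each $\sigma\in P$, a set $H_\sigma$, which is a singleton if $\sigma\le\rho$ and empty otherwise;
- the set $S(\rho)$ and, for each $\sigma\in P$ and $\omega\in S(\sigma)$, the function $H_\sigma\to S(\rho)$ selecting the transport of $\omega$;
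- the set $I_X$ with its involution;
- the set $W_X=\{(i,\omega)\mid i\in I_X,\ \omega\in s_\rho(x_X(i))\}$, with its projections to $I_X$ and $S(\rho)$.

The shape of this diagram does not depend on $X$. So $\Phi$ is a functor into the presheaf topos of all diagrams of that shape.

Consider a morphism $\Phi X\to\Phi X'$, with $X'$ over $\rho'$. Its component on $H_\rho$ forces $\rho\le\rho'$. The functions out of $H_\rho$ force its component on $S(\rho)$ to be the transport. Its component on $I_X$ is an equivariant function $\varphi$. Its component on $W_X$ is determined by the two projections, and it exists exactly when

$$s_{\rho'}(\lambda x_X(i))\subseteq s_{\rho'}(x_{X'}(\varphi i))\qquad\text{for all }i.$$

This says that $\varphi$ is an arrow $X\to X'$. Hence $\Phi$ is full and faithful.

Pullbacks are preserved at $H_\sigma$ by (P1), at $I$ by (P2), and at $S$ because transports are bijective. They are preserved at $W$ by (P2) and (P3), since each $s_\sigma$ preserves meets.

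Let (Q) be a pushout with $m\in\mathcal M$. At $H_\sigma$ and $S$, both $m$ and $f$ become bijections. At $I$ the square is a pushout, by the proof of Proposition 4.3. At $W$ it is a pushout by Remark 2.3, because $m$ and $f$ are tight and $g$ is tight outside $mI_A$.

This proves (3) for $\mathbf{Lab}$, and by restriction for $\mathbf{Lab}_1$. The disjoint union of the components of $\Phi$ gives (4). ∎

### 4.3. Undecidability

Reducing the word problem to an embedding problem for finite structures is an idea going back to Evans [Eva53]. Propositions 4.5 and 4.7 provide such a reduction here.

**Theorem 4.8.** *No algorithm decides whether a finite $\mathcal M,\mathcal N$-adhesive category satisfies (3), and none decides whether it satisfies (4). This remains true for categories in which every arrow is mono. In particular, neither condition can be expressed by finitely many first-order axioms on $(\mathbf A,\mathcal M,\mathcal N)$.*

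*Proof.* By the Novikov–Boone theorem [Rot95, Ch. 12], there is a finitely presented group $\Gamma=\langle X\mid R\rangle$ with undecidable word problem. Given a word $w$, form the presentation

$$\langle X,t,z\mid R,\ z=wtw^{-1}t^{-1}\rangle$$

of $\Gamma*\mathbb Z$. If $w=1$ in $\Gamma$, then $z=1$. Otherwise $z$ is cyclically reduced of length four in the free product, so it has infinite order.

Triangulate the presentation complex so that the loop $z$ is a subcomplex. This effectively produces a pair $(K,Z)$, and hence the finite category $\mathbf{Lab}_1(K,Z)$. By Proposition 4.4 it is $\mathcal M_1,\mathcal N_1$-adhesive and all its arrows are mono.

If $w\ne1$, it satisfies (3) and (4) by Proposition 4.7. If $w=1$, it satisfies neither, by Proposition 4.5 and the argument of Corollary 4.6. Deciding either condition would therefore solve the word problem.

The last assertion follows because a first-order sentence can be evaluated effectively in a finite structure. ∎

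Monomorphisms have trivial kernel pairs. So the existence of $\mathcal N$-pullbacks in Theorem 2.9 cannot be weakened to the existence of kernel pairs.

### 4.4. Pushouts along all monomorphisms

The embedding theorem fails without pullbacks even when $\mathcal M$ contains every monomorphism.

**Proposition 4.9.** *There is a $\mathsf{Mono},\mathsf{Mor}$-adhesive category with no faithful admissible functor into any topos.*

*Proof.* Let $\mathbf B$ be the group $G$, seen as a category with one object $0$, with a terminal object $1$ freely adjoined. The arrow $0\to1$ is not mono. The cospan $0\to1\leftarrow0$ has four cones from $0$, while no object receives four arrows from $0$, so it has no pullback. Hence every pullback square in $\mathbf B$ has two opposite invertible sides.

Let $\mathbf D$ be the full subcategory of $\mathbf B\times G\text{-}\mathbf{Set}$ on the objects $(0,I)$ with $I$ finite and free, and $(1,I)$ with $I$ finite and trivial. Testing against $(0,\emptyset)$, $(1,\emptyset)$ and $(0,G)$ shows that its monos and pullback squares are those of the product category. In particular, pullbacks along monos exist.

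Up to isomorphism, a mono is an inclusion $(\beta,I)\to(\beta,I\sqcup H)$. Its pushout along an arrow to $(\beta',J)$ is $(\beta',J\sqcup H')$, where $H'=H$ if $\beta=\beta'$ and $H'=H/G$ otherwise. Thus $(\mathsf{Mono},\mathsf{Mor})$ is a preadhesive structure satisfying (a) and (b).

Consider the functor $\mathbf D\to\mathbf B\times\mathbf{Set}$ sending $(\beta,I)$ to $(\beta,I/G)$. It sends a pushout along a mono to a pushout along an isomorphism in $\mathbf B$ and a pushout along an injection in $\mathbf{Set}$. Both are Van Kampen.

This functor also preserves and reflects pullbacks. Indeed, over a pullback of $\mathbf B$, two opposite sides of the square are bijective on each orbit, so they are pullbacks of the functions they induce on orbits. By pasting and surjectivity of the quotient maps, the square of $G$-sets is then a pullback exactly when the square of orbit sets is. By Lemma 2.5, $\mathbf D$ is $\mathsf{Mono},\mathsf{Mor}$-adhesive.

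Now take the pushout (Q) with $A=(0,\emptyset)$, $B=(1,\emptyset)$, $C=(0,G)$ and $D=(1,\{*\})$. Let $s$ be the automorphism of $C$ which is the identity in $\mathbf B$ and exchanges the two elements. Then $sm=m$ and $gs=g$.

For any admissible $U:\mathbf D\to\mathbf{Set}$, the bijection $U(s)$ fixes $U(A)$ pointwise and so permutes its complement. On that complement $U(g)$ is injective, so $U(s)=\mathrm{id}$. By Theorem 2.9 every topos has a faithful admissible functor into $\mathbf{Set}$. Hence every admissible functor from $\mathbf D$ into a topos identifies $s$ with the identity. ∎

## 5. Conclusions

For categories with $\mathcal N$-pullbacks, the method of [CGM22] is complete, and it needs only one functor into $\mathbf{Set}$. The embedding theorems of [Lac11, GL12, CM25] hold in the same generality. Without those pullbacks, the Van Kampen condition no longer guarantees either representation, and the existence of either is undecidable.

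Two questions are not settled here. The category of Proposition 4.9 is only shown to lack faithful admissible functors, and we do not know whether a $\mathsf{Mono},\mathsf{Mor}$-adhesive category can also fail (4). We have also used the full Van Kampen condition throughout. The variant of [HP12], which considers only cubes with vertical arrows in $\mathcal M$, would need a different class of target categories.
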